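\documentclass[english,12pt,oneside]{amsproc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Ad}{Ad}
\newcommand{\U}{\mathrm{U}}\newcommand{\Gt}{\mathsf{G}_2}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}\newcommand{\Ho}{\mathbb{H}}
\newcommand{\CP}{\mathbb{C}P}\newcommand{\HP}{\mathbb{H}P}
\newcommand{\g}{\mathfrak{g}}\newcommand{\kk}{\mathfrak{k}}\newcommand{\af}{\mathfrak{a}}
\newcommand{\la}{\lambda}\newcommand{\ep}{\varepsilon}

\newcounter{stm}[section]
\renewcommand{\thestm}{\thesection.\arabic{stm}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{probl}{Problem}
\newtheorem{prop}[stm]{Proposition}
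\newtheorem{lem}[stm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[stm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[stm]{Example}
\newtheorem{con}[stm]{Construction}

\begin{document}

\title{Quotients of spheres which are manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S15, 57S25; Secondary 22E46, 55N91}
\keywords{orbit space, compact linear group, slice representation, Hopf fibration, Kuiper--Massey theorem}

\begin{abstract}
Let a compact connected Lie group $G$ act linearly on a sphere. We prove that if the orbit space is a topological manifold, then it is homeomorphic to a disk, a sphere, or a complex or quaternionic projective space. Projective spaces of dimension at least two over $\C$ or $\Ho$ come only from almost free actions of $\U(1)$ and $\Sp(1)$. We deduce a criterion valid for every smooth action of a compact Lie group with connected stabilizers: the orbit space is a manifold, possibly with boundary, if and only if no slice representation is a Hopf representation on $\C^k$ or $\Ho^k$ with $k\geqslant3$.
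\end{abstract}

\maketitle

\section{Introduction}

Let a compact Lie group $G$ act smoothly on a manifold $X$. Near the orbit of $x$, the space $X/G$ is a cone over the quotient of a sphere by a linear action of the stabilizer $G_x$. So these quotients decide whether $X/G$ is a topological manifold.

Some linear quotients are manifolds although the action is far from free. The Kuiper--Massey theorem, a theorem of Arnold \cite{Arn}, and a theorem of Ayzenberg \cite{Ayz} state that
\[
\CP^2/\mathrm{conj}\cong S^4,\qquad \HP^2/T^1\cong S^7,\qquad \HP^2/T^3\cong S^5.
\]
The first space is a quotient of $S^5$, and the other two are quotients of $S^{11}$. The proofs use the cone of positive semidefinite matrices, and each time the answer is a sphere. Ayzenberg and Gugnin \cite{AGu} point out that local arguments show why such spaces are manifolds, but give no reason for them to be spheres. One is led to the following question.

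\begin{probl}\label{problMain}
Which manifolds are quotients of spheres by compact linear groups? For which smooth actions is the orbit space a manifold?
\end{probl}

For finite groups the second question was answered by Mikhailova \cite{Mik} and Lange \cite{Lan}. For tori the problem is solved in the works of Styrt \cite{St1}, Hughes and Swartz \cite{HS}, and Ayzenberg and Gorchakov \cite{AGo}. Styrt also studied groups with Lie algebra $\mathfrak{su}(2)$ \cite{St2}, and the smooth version of the second question for irreducible representations of classical simple groups, see \cite{St3}. We answer the first question for all connected groups.

\begin{thm}\label{thmMain}
Let $G\subset\SO(n+1)$ be a compact connected group such that $S^n/G$ is a topological manifold, possibly with boundary. Then $S^n/G$ is homeomorphic to a disk, a sphere, $\CP^k$, or $\HP^k$. The spaces $\CP^k$ and $\HP^k$ with $k\geqslant2$ occur only if $G$ is $\U(1)$ or $\Sp(1)$ and acts almost freely.
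\end{thm}

There is no assumption on the representation or on its stabilizers. In particular, let a nontrivial compact connected group of isometries act on $\CP^n$ or $\HP^n$. Its orbit space is the quotient of a sphere by a connected group of rank at least two. So if it is a closed manifold of positive dimension, it is a sphere. The homeomorphisms of Arnold and Ayzenberg are instances of this fact.

The scalar actions of $\U(1)$ on $\C^k$ and of $\Sp(1)$ on $\Ho^k$ will be called \emph{Hopf representations}. Our second result says that, when stabilizers are connected, they are the only obstruction in Problem~\ref{problMain}.

\begin{thm}\label{thmCrit}
Let a compact Lie group $G$ act smoothly on a manifold $X$ with connected stabilizers. Then $X/G$ is a topological manifold, possibly with boundary, if and only if no slice representation is, up to its kernel and a trivial summand, a Hopf representation with $k\geqslant3$.
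\end{thm}

So nothing has to be checked at points where the group acting on the slice has rank two or more. This gives many further relatives of the Kuiper--Massey theorem, for example $S^{27}/\Gt\cong S^{13}$ and $S^{56}/\Spin(9)\cong S^{20}$. For disconnected stabilizers we obtain the analogous criterion only over $\Q$ (Proposition~\ref{propRational}). The integral problem for disconnected groups remains open.

The plan of the proof of Theorem~\ref{thmMain} is as follows. In Section~\ref{secCoh} we show that a closed manifold quotient is a $2$-connected rational homology sphere, unless the action is almost free. In Section~\ref{secRankOne} we show that its stabilizers of rank one span the Lie algebra, and that the minimal ones are modelled on $\CP^1$, $\CP^2/\mathrm{conj}$ or $\HP^1$. In Section~\ref{secRed} this is used to cover the quotient by two null-homotopic open sets when the representation is reducible. For irreducible representations we derive three inequalities in Section~\ref{secIneq}. They leave a short list, which is treated in Section~\ref{secIrr}; this step uses the standard tables of dimensions and Dynkin indices \cite{AVE,MP}. Both theorems are deduced in Section~\ref{secSmooth}.

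\section{Cohomology of linear quotients}\label{secCoh}

Let $G\subset \mathrm O(V)$ be a compact group, $S(V)$ the unit sphere, and $Y=S(V)/G$. For $x\in V$ we write $\g_x$ for the Lie algebra of $G_x$ and $N_x$ for the slice representation. There is an isomorphism of $G_x$-modules
\begin{equation}\label{eqSlice}
V\oplus\g_x\cong\g\oplus N_x.
\end{equation}
We say that $V/G$ \emph{has boundary} if it has an orbit type stratum of codimension one. The following facts are known.

\begin{itemize}
\item[(F1)] If $V/G$ has boundary, then $Y$ is a point or is homeomorphic to the closed cone over $\partial Y$. Otherwise $\widetilde H^{\dim Y}(Y;\Z_2)\ne0$. See \cite[\S6]{Per} and \cite[\S1.1]{GKW}.
\item[(F2)] If $G$ is connected and has nontrivial principal stabilizer, then $V/G$ has boundary. See \cite{Wil} and \cite[\S1.3]{GKW}.
\item[(F3)] Let $Z$ be a finite $G$-CW complex. If $Z$ is contractible, then so is $Z/G$. For a closed subgroup $K\subset G$, the kernel of $H^*(Z/G)\to H^*(Z/K)$, with any coefficients, is annihilated by the Euler characteristic $\chi(G/K)$. See \cite{Ol,LMM}.
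\end{itemize}
By (F1) and (F3), if $H$ is normal in $G$ and $V/H$ has boundary, then so does $V/G$.

Let $T\subset G$ be a maximal torus, $r=\dim T$ and $f=\dim V^T$. If $r\geqslant1$, the action on $S(V)$ is almost free exactly when $r+f=1$.

\begin{lem}\label{lemProducts}
If $r+f\geqslant2$, then all products in $\widetilde H^*(Y;\Q)$ vanish.
\end{lem}

\begin{proof}
Since $\chi(G/T)\ne0$, by (F3) we may assume $G=T$. Write $V=\R^f\oplus\C^n$. Let $\psi$ be the identity on $\R^f$ and the map $w\mapsto w^2/|w|$ on each weight line. It descends to $V/T$. We claim that $H_c^k(\C^n/T;\Q)$ vanishes unless $k=r+2q$, and that $2^q$ is the only eigenvalue of $\psi^*$ in this degree.

We follow the deletion and contraction argument of \cite{HS}, allowing finite kernels and zero weights. The case $n=0$ is trivial. If the last weight is zero, then $\C^n/T=(\C^{n-1}/T)\times\C$, and $\psi$ has degree $2$ on $\C$. If the other weights do not span, then $\C^n/T=(\C^{n-1}/T)\times[0,\infty)$ and $H^*_c=0$. Otherwise $\C^n/T$ is the union of the closed set $\C^{n-1}/T$ and its complement $(\C^{n-1}/T')\times(0,\infty)$, where $T'$ is the kernel of the last weight. Replacing $T'$ by its identity component does not change rational cohomology, because $T'$ lies in the connected group $T$. The claim follows by induction from the long exact sequence.

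Thus $2^q$ is an eigenvalue of $\psi^*$ on $\widetilde H^*(Y;\Q)$ only in degree $r+f-1+2q$. A product of classes with eigenvalues $2^q$ and $2^{q'}$ has eigenvalue $2^{q+q'}$ and degree $2(r+f-1)+2(q+q')$. So it is zero.
\end{proof}

The main case of Theorem~\ref{thmMain} is given by the condition
\begin{itemize}
\item[$(*)$] $G$ is connected, its action on $S(V)$ is not almost free, and $Y$ is a closed manifold of positive dimension.
\end{itemize}
Under $(*)$ the space $V/G$ has no boundary and the principal stabilizer is trivial. Moreover $\dim V\geqslant3$, so $Y$ is simply connected. By the topological Poincar\'e conjecture, $Y$ is a sphere as soon as it is an integral homology sphere. By Poincar\'e duality, this is the case if products vanish in $\widetilde H^*(Y;\Z_p)$ for all primes $p$.

\begin{prop}\label{propLow}
Under $(*)$, $Y$ is a $2$-connected rational homology sphere. If $\dim Y\leqslant6$, it is a sphere.
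\end{prop}

\begin{proof}
Lemma~\ref{lemProducts} and duality show that $Y$ is a rational homology sphere. The fibers of $S(V)/T\to Y$ are the spaces $G_x\backslash G/T$. They are simply connected by \cite{Arm}, since $G/T$ is simply connected and every element of $G$ has a fixed point on it. By the Leray spectral sequence, $H^2(Y;\Z_p)$ injects into $H^2(S(V)/T;\Z_p)$.

Hughes and Swartz \cite{HS} proved that the reduced Poincar\'e polynomial of $S(V)/T$ over any field is $t^{r+f-1}\mathcal T(0,t^2)$, where $\mathcal T$ is the Tutte polynomial of the nonzero weights. As $\mathcal T(0,0)=0$, it is divisible by $t^3$. Hence $H_2(Y;\Z)=0$. If $\dim Y\leqslant 6$, duality now shows that $H_*(Y;\Z)$ has no torsion.
\end{proof}

\begin{prop}\label{propAlmostFree}
Let $G\ne1$ be connected and act almost freely on $S(V)$. If $Y$ is a manifold, then $Y\cong\CP^k$ or $Y\cong\HP^k$ for some $k\geqslant0$.
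\end{prop}

\begin{proof}
The group is $\U(1)$ or $\Sp(1)$. If a nontrivial cyclic stabilizer acts freely on the unit sphere in the nontrivial part of its slice, then this part has dimension $2$. Otherwise the link is a lens space, which is not a homology sphere.

Let $G=\U(1)$. If a prime divides all weights but one, we divide these weights by it; this does not change the homeomorphism type of $Y$. After these reductions, a minimal nontrivial stabilizer would contradict the previous paragraph. So the action is free.

Let $G=\Sp(1)$. Then $V$ is a sum of modules $S^{2l-1}\C^2$. If all $l=1$, then $Y=\HP^k$. Otherwise take a vector of weight $3$. Stabilizers do not contain $-1$, so they are cyclic, and this one is $\Z_3$. The nontrivial part of its slice has dimension $4w-2$, where $w$ is the number of positive weights prime to $3$. Hence $w=1$ and $V=S^3\C^2$. Then $Y$ is a simply connected $4$-manifold with $b_2=0$, so $Y\cong S^4=\HP^1$.
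\end{proof}

\section{Stabilizers of rank one}\label{secRankOne}

Stabilizers of rank one were already used as obstructions by Styrt, see \cite{St2,St3}. We need to know that there are enough of them.

\begin{defin}
A point $x$ is \emph{minimal} if $G_x$ is infinite and $N_x=\R^k\oplus L$ with $L\ne0$, where $G_x$ acts trivially on $\R^k$ and almost freely on $S(L)$. A nonzero $\la\in\g$ is \emph{minimal} if $\la\in\g_x$ for some minimal point $x$.
\end{defin}

The identity component of the stabilizer of a minimal point is $\U(1)$ or $\Sp(1)$.

\begin{lem}\label{lemSpan}
If a compact group $G$ acts on $V$ with finite principal stabilizer, then minimal elements span $\g$.
\end{lem}

\begin{proof}
Their span $\af$ is an ideal. Suppose $\af\ne\g$, and choose a stabilizer $G_x$ which is smallest among those with $\g_x\not\subset\af$. Let $L\subset N_x$ be the orthogonal complement of the fixed vectors. Then $G_x$ acts on $L$ with finite kernel, and the stabilizer algebra of each nonzero vector of $L$ lies in $\af$. So the ideal $\af\cap\g_x$ contains the kernel of every weight of $L$. If $G_x$ has rank at least two, these kernels span a Cartan subalgebra, and $\g_x\subset\af$. Hence $G_x$ has rank one and $\af\cap\g_x=0$. But then $x$ is minimal, a contradiction.
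\end{proof}

Let $\rk_W\la$ denote the real rank of $\la$ on a module $W$, and put
\[
m(\la)=\tfrac12(\rk_V\la-\rk_\g\la).
\]
If $\la\in\g_x$, then by \eqref{eqSlice} this number can be computed in the slice representation.

\begin{lem}\label{lemTypes}
Assume $(*)$. A minimal point $x$ is of one of the following types, where $0\ne\la\in\g_x$:
\begin{enumerate}
\item[(a)] $\g_x=\mathfrak u(1)$, $\dim L=4$, and $m(\la)=2$;
\item[(b)] $\g_x=\mathfrak u(1)$, $\dim L=6$, and $m(\la)=3$;
\item[(c)] $\g_x=\mathfrak{sp}(1)$, $L$ is $\Ho^2$ or $S^3\C^2$, and $m(\la)=3$.
\end{enumerate}
In types (b) and (c) some $\sigma\in G_x$ satisfies $\Ad_\sigma\la=-\la$. In particular, $\la$ then has no component in the center of $\g$.
\end{lem}

\begin{proof}
We may assume $x\ne0$, since the action on $S(V)$ is not almost free. Then $S(L)/G_x$ must have the homology of a sphere of its own dimension. If $\g_x=\mathfrak u(1)$ and $\dim L=2m$, its rational cohomology is the invariant part of $\Q[\xi]/(\xi^m)$, where $\deg\xi=2$ and $G_x$ acts on $\xi$ as on $\g_x$. This forces $m=2$ if the action on $\g_x$ is trivial, and $m=3$ otherwise. If $\g_x=\mathfrak{sp}(1)$ and $\dim L=4k$, the rational cohomology is that of $\HP^{k-1}$, so $k=2$.
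\end{proof}

To recognize minimal elements we use the index method of Andreev, Vinberg and Elashvili \cite{AVE}. Put $|\la|_W^2=-\operatorname{tr}_W\la^2$. On a simple Lie algebra $\mathfrak h$ we normalize the invariant scalar product by $|\theta|^2=2$, where $\theta$ is the coroot of the highest root. The \emph{excess} $e$ of a real $\mathfrak h$-module $W$ is defined by $|\la|^2_W-|\la|_{\mathfrak h}^2=e|\la|^2$.

\begin{lem}\label{lemExcess}
If $G$ is connected and simple and $V/G$ has no boundary, then $V$ has excess $e\geqslant0$.
\end{lem}

\begin{proof}
By (F2) and Lemma~\ref{lemSpan} there is a minimal $\la\in\g_x$. By \eqref{eqSlice}, $e|\la|^2=|\la|_L^2-|\la|^2_{\g_x}$. This is positive if $\g_x=\mathfrak u(1)$. If $\g_x=\mathfrak{sp}(1)$, then $\dim L\geqslant8$ as there is no boundary, and for the coroot $\la$ we get $|\la|_L^2\geqslant8=|\la|^2_{\g_x}$.
\end{proof}

\begin{lem}\label{lemTest}
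Let $G$ be connected, and let $\la$ generate a circle with centralizer $Z$ and fixed subspace $V^\la$. Suppose that
\begin{enumerate}
\item the Lie algebra of $Z$ acts on $V^\la$ with kernel $\R\la$;
\item every simple factor of $Z$ has nonnegative excess on $V^\la$;
\item the product of the factors with excess zero has finite principal stabilizer on $V^\la$.
\end{enumerate}
Then a generic point of $V^\la$ is minimal. In particular $\la$ is minimal.
\end{lem}

\begin{proof}
Let $\nu$ lie in a principal stabilizer algebra of $Z/\exp\R\la$ on $V^\la$. The slice there is trivial, so by \eqref{eqSlice} the trace norm of $\nu$ on $V^\la$ is at most its trace norm in the adjoint representation. By (1) and (2), $\nu$ lies in the factors of excess zero. By (3), $\nu=0$. Hence for generic $x\in V^\la$ the centralizer of $\la$ in $\g_x$ is $\R\la$, and $G_x$ has rank one. Near a generic $x$ the orbit type is constant on $V^\la$, so $G_x$ acts trivially on $N_x^\la$. All circles in $G_x$ are conjugate, so it acts almost freely on the unit sphere of the complement.
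\end{proof}

In all our applications a factor of excess zero is $\SU(n)$ acting on $n\C^n$ or $\Sp(n)$ acting on $(n+1)\Ho^n$, and different such factors act on different summands. Condition (3) is then clear.

\section{Reducible representations}\label{secRed}

\begin{prop}\label{propRed}
If $(*)$ holds and $V$ is reducible, then $Y$ is a sphere.
\end{prop}

\begin{proof}
Let $V=V_1\oplus V_2$ and $Y_i=S(V_i)/G$. The open sets $Y\setminus Y_2$ and $Y\setminus Y_1$ cover $Y$ and deformation retract to $Y_1$ and $Y_2$. It is enough to show that both inclusions $Y_i\to Y$ are null-homotopic, for then all products in reduced cohomology vanish.

Let $K_i$ be the identity component of the kernel of $V_i$. If $\kk_1+\kk_2=\g$, then $Y$ is the join $Y_1*Y_2$ and we are done. Assume $\kk_1+\kk_2\ne\g$. We show that $V_1/G$ has boundary. By symmetry so does $V_2/G$, and both $Y_i$ are contractible by (F1).

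Suppose $V_1/G$ has no boundary, and let $\bar G$ be the image of $G$ in $\SO(V_1)$. By (F2) and Lemma~\ref{lemSpan} there is a minimal point $x_1$ for $\bar G$ such that $\bar\g_{x_1}$ is not contained in the image of $\kk_2$. Having rank one, $\bar\g_{x_1}$ meets this image trivially. Let $\R^k\oplus L_1$ be the slice at $x_1$ in $V_1$.

Apply Lemma~\ref{lemSpan} to the action of $G_{x_1}$ on $\R^k\oplus L_1\oplus V_2$. It gives a minimal point whose stabilizer algebra is not contained in $\kk_1$. The $L_1$-component of this point must vanish. So we get a minimal point $x=(x_1,x_2)\in V$ with $\g_x\cap\kk_1=0$. Take $0\ne\la\in\g_x$. Its image in $\bar\g_{x_1}$ is nonzero, so $\la\notin\kk_2$. The map $\kk_1\to\kk_1x_2$ is an isomorphism of $G_x$-modules. With $M=V_2/\kk_1x_2$ we therefore have
\begin{equation}\label{eqAdd}
m(\la)=m_1+\tfrac12\rk_M\la,\qquad m_1=\tfrac12(\rk_{V_1}\la-\rk_{\bar\g}\la).
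\end{equation}
Since $V_1/G$ has no boundary, $m_1\geqslant2$ if $\bar\g_{x_1}=\mathfrak u(1)$, and $m_1\geqslant3$ if $\bar\g_{x_1}=\mathfrak{sp}(1)$.

We claim that $\rk_M\la>0$. The module $M$ is the slice at $x_2$ for the action of $K=K_1\cdot\exp\R\la$ on $V_2$. If $\la$ acts trivially on it, then $\exp\R\la$ lies in a principal stabilizer of $K$. So $K$ and $K_1$ have the same orbits in $V_2$. As $\la\notin\kk_2$, fact (F2) shows that $V_2/K=V_2/K_1$ has boundary. Then so do $V/K_1=V_1\times V_2/K_1$ and $V/G$, contrary to $(*)$.

Now \eqref{eqAdd} and Lemma~\ref{lemTypes} give $m(\la)=3$ and $m_1=2$. Thus $\bar\g_{x_1}=\mathfrak u(1)$, $\dim L_1=4$, and some $\sigma\in G_x$ sends $\la$ to $-\la$. This element is antilinear on $L_1=\C^2$, so its determinant on $\R^k\oplus L_1$ is $1$. Its determinant on $\bar\g_{x_1}$ is $-1$. Its determinants on $V_1$ and $\bar\g$ are $1$, because $G$ is connected. This contradicts \eqref{eqSlice} for $\bar G$ at $x_1$.
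\end{proof}

\section{Inequalities for irreducible representations}\label{secIneq}

In this section and the next, $(*)$ holds and $V$ is irreducible. The center of $G$ has dimension $z\leqslant1$. Let $G_1,\dots,G_s$ be the simple factors, up to covering. There are irreducible complex $G_i$-modules $U_i$ such that, with $U=U_1\otimes\dots\otimes U_s$, the complexification of $V$ is $U$ or $U\oplus U^*$. We put $\ep=1$ or $\ep=2$ accordingly. The first case occurs exactly when $z=0$ and $U$ is orthogonal. Put
\[
d_i=\dim U_i,\qquad v=\dim V=\ep d_1\cdots d_s,\qquad j_i=v/d_i.
\]
An element $\la\in\g$ has components $\la_i\in\g_i$, and its central component acts on $U$ as $\sqrt{-1}\,u$.

Let $\Lambda_i$ and $\Lambda_i^*$ be the highest weights of $U_i$ and $U_i^*$, and let $h_i$ be the dual Coxeter number of $\g_i$. The Dynkin index $I_i$ and a second invariant $\gamma_i$ are given by
\[
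I_i=\frac{d_i(\Lambda_i,\Lambda_i+2\rho)}{\dim\g_i},\qquad
\gamma_i=\dim\g_i+\frac{d_i(\Lambda_i,\Lambda_i^*)}{I_i}<2\dim\g_i.
\]
Lemma~\ref{lemExcess}, applied to the normal subgroup $G_i$, gives $e_i=j_iI_i-2h_i\geqslant0$. We write $\gamma_i^0$ for the least value of $\gamma$ over all nontrivial irreducible $\g_i$-modules. For $\SU(2)$ it is $4$.

A factor of rank at least two is called \emph{natural} if its image is the whole group $\SU(d_i)$, $\SO(d_i)$ or $\Sp(d_i/2)$. In these cases $\gamma_i$ equals $d_i^2$, $d_i^2/2$ and $d_i(d_i+2)/2$ respectively. The other factors of rank at least two are called \emph{non-natural}. Those with $d_i<\dim\g_i$ are well known and are listed in Table~\ref{tabSmall}. The table and the bound $\gamma_i<2\dim\g_i$ show that
\begin{equation}\label{eqThree}
\gamma_i\leqslant3d_i\quad\text{for every non-natural factor.}
\end{equation}

\begin{table}[h]\footnotesize
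\begin{tabular}{|l|l|l|l|l|l|}\hline
group & module & $d$ & $I$ & $2h$ & $\gamma$\\\hline
$\SU(n)$, $n\geqslant5$ & $\Lambda^2$ & $n(n-1)/2$ & $n-2$ & $2n$ & $n^2+n/(n-2)$\\
$\SU(n)$, $n\geqslant3$ & $S^2$ & $n(n+1)/2$ & $n+2$ & $2n$ & $n^2+n/(n+2)$\\
$\SU(n)$, $n=6,7,8$ & $\Lambda^3$ & $20,35,56$ & $6,10,15$ & $2n$ & $40,\ 52.5,\ 67.2$\\
$\Sp(n)$, $n\geqslant3$ & $\Lambda^2_0$ & $2n^2-n-1$ & $2n-2$ & $2n+2$ & $2n^2+2n+1/2$\\
$\Sp(3)$ & $\Lambda_0^3$ & $14$ & $5$ & $8$ & $25.2$\\
$\Spin(n)$, $n=7,9,10$ & spin & $8,16,16$ & $d/4$ & $2n-4$ & $24,40,48$\\
$\Spin(n)$, $11\leqslant n\leqslant14$ & spin & $32,32,64,64$ & $d/4$ & $2n-4$ & $60,72,84,96$\\
$\Gt,\ \mathsf F_4$ & & $7,26$ & $2,6$ & $8,18$ & $49/3,\ 169/3$\\
$\mathsf E_6,\ \mathsf E_7$ & & $27,56$ & $6,12$ & $24,36$ & $81,140$\\\hline
\end{tabular}
\smallskip
\caption{Non-natural modules with $d<\dim\g$.}\label{tabSmall}
\end{table}

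A natural factor of small multiplicity can be removed by the Gram matrix argument of \cite{Arn} and \cite[\S3]{Ayz}.

\begin{con}\label{conGram}
Let $H$ be a natural factor. If it is $\SU(n)$ and $z=1$, enlarge it to $\U(n)$. Then $V$ is the space of $n\times k$ matrices $A$ over $\R$, $\C$ or $\Ho$, with $H$ acting on the left and the other factors on the right. Let $P=\sqrt{A^*A}$, let $P_0$ be its traceless part and $\mu$ its least eigenvalue.

If $k<n$, or if $k=n$ and $H$ is $\U(n)$ or $\Sp(n)$, then $P$ identifies $V/H$ with the cone of positive semidefinite matrices. This cone has boundary, contrary to $(*)$.

If $k=n$ and $H$ is $\SO(n)$ or $\SU(n)$, consider the map $A\mapsto(P_0,\ \mu\det A/|\det A|)$, whose second entry is $0$ for singular $A$. If $k=n+1$ and $H$ is $\U(n)$ or $\Sp(n)$, then $\mu=0$, and we consider $A\mapsto P_0$. Since $P$ is determined by $P_0$ and $\mu$, each map is a positively homogeneous equivariant homeomorphism from $V/H$ onto a representation $V'$ of $G/H$. So $Y\cong S(V')/(G/H)$.
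\end{con}

If the construction applies to no factor, then every natural factor satisfies
\begin{equation}\label{eqNat}
j_i\geqslant d_i+1\ \ (\SO),\qquad j_i\geqslant d_i+4\ \ (\Sp),\qquad j_i\geqslant2d_i+2+2z\ \ (\SU),
\end{equation}
and in particular $\gamma_i<v/2$. The role of $\gamma_i$ is explained by the next lemma, in which $\chi_W$ is the character of $W$.

\begin{lem}\label{lemChar}
For $g\in G_i$ we have $\dim\g_i-\chi_{\g_i}(g)\leqslant\gamma_i\bigl(1-|\chi_{U_i}(g)|^2/d_i^2\bigr)$.
\end{lem}

\begin{proof}
We omit the index $i$. Let $\xi_a$ be an orthonormal basis of $\g$. The Casimir operator $\Omega$ on $\operatorname{End}U$ kills the identity. Its largest eigenvalue belongs to the highest weight $\Lambda+\Lambda^*$ and equals $2(\Lambda,\Lambda+2\rho)+2(\Lambda,\Lambda^*)=2\gamma I/d$. In the Hilbert--Schmidt norm,
\[
\langle\Omega g,g\rangle=\sum\nolimits_a\|\Ad_g\xi_a-\xi_a\|^2=2I(\dim\g-\chi_\g(g)).
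\]
The traceless part of $g$ has squared norm $d-|\chi_U(g)|^2/d$, and the inequality follows.
\end{proof}

For a set $A$ of simple factors put $U_A=\bigotimes_{i\in A}U_i$ and $\gamma_A=\sum_{i\in A}\gamma_i$. Given $\la$, let $y_A^2$ be the mean value of $|\chi_{U_A}|^2/(\dim U_A)^2$ along $\exp t\la$. Equivalently, $y_A^2$ is the sum of squares of the relative multiplicities of the eigenvalues of $\la$ on $U_A$. We have $y_A\leqslant y_i$ for $i\in A$. If $\la_i\ne0$, then
\begin{equation}\label{eqY}
y_i^2\leqslant\frac{(d_i-1)^2+1}{d_i^2},\qquad\text{and}\qquad
y_i^2\leqslant\frac{(d_i-2)^2+2}{d_i^2}\ \text{ if $U_i$ is self-dual and }d_i\geqslant5.
\end{equation}
For self-dual $U_i$ with $d_i=4$ the bound is $y_i^2\leqslant1/2$. Averaging Lemma~\ref{lemChar} gives
\begin{equation}\label{eqAver}
\rk_{\g_i}\la_i\leqslant\gamma_i(1-y_i^2).
\end{equation}

\begin{prop}\label{propIneq}
The following inequalities hold.
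\begin{enumerate}
\item[(A)] If $s=1$ and $v>12$, then $e_1<6|\Lambda_1|^2$.
\item[(B)] If some factor is $\SU(2)$, or if $z=1$ and all $U_i$ are self-dual, then $v\leqslant\sum_i\gamma_i^0+9$.
\item[(C)] If $\la$ is minimal and the simple factors are divided into two sets $A$ and $B$, then
\begin{equation}\label{eqC}
v(1-y_Ay_B)\leqslant\gamma_A(1-y_A^2)+\gamma_B(1-y_B^2)+6.
\end{equation}
Consequently
\begin{equation}\label{eqCC}
(v/2-\gamma_A)(1-y_A^2)+(v/2-\gamma_B)(1-y_B^2)\leqslant6.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(A) For a minimal $\la\in\g_x$, formula \eqref{eqSlice} gives $e_1|\la_1|^2+vu^2=|\la|_L^2-|\la|_{\g_x}^2$. Put $a=|\Lambda_1||\la_1|$.

Let $z=0$. The weights of $V$ take values at most $a$ on $\la$, and at most two of them take the value $a$. So the right side is less than $6a^2$ in types (a) and (b). In type (c), with $\la$ the coroot, it is $0$, or it is $32$ and $a\geqslant3$.

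Let $z=1$. By Lemma~\ref{lemSpan} we can choose $u\neq0$, and then the type is (a). The right side is at most $4(a+|u|)^2\leqslant6a^2+12u^2$, and we use $v>12$.

(B) For a minimal point $x$ and $g\in G_x$ put
\[
\delta(g)=(v-\chi_V(g))-(\dim\g-\chi_\g(g))=(\dim L-\chi_L(g))-(\dim\g_x-\chi_{\g_x}(g)).
\]
Lemma~\ref{lemChar} holds for every nontrivial irreducible module, so $\dim\g-\chi_\g(g)\leqslant\sum\gamma_i^0$. It suffices to find $g$ with $\chi_V(g)=0$ and $\delta(g)\leqslant9$.

If $z=1$ and all $U_i$ are self-dual, take a minimal $\la$ with $u\ne0$. Then $\chi_V(\exp t\la)$ contains the factor $\cos ut$, and $\delta\leqslant8$ because $\dim L=4$.

If $G_i=\SU(2)$, take a minimal $\la$ with $\la_i\neq0$, normalized so that $\la_i=\theta$. Then $\chi_V(\exp t\la)=0$ on the set $E=(\pi/d_i)\Z\setminus\pi\Z$. For rational $a$, the mean of $\cos at$ over $E$ is at least $-1/(d_i-1)$. So in types (a) and (b) some $t\in E$ gives $\delta\leqslant2m(\la)d_i/(d_i-1)$. This is at most $9$ unless $d_i=2$ and the type is (b). In that case take $g=\sigma$. It has trace zero on $U_i$ and on $L$, so $\chi_V(\sigma)=0$ and $\delta(\sigma)=4$. In type (c) the element $\la$ is the coroot of $\g_x$ and has odd weights on $L$. The mean of $\chi_L$ over $E$ is then zero, so some $t\in E$ gives $\delta\leqslant8$.

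(C) The Cauchy--Schwarz inequality gives $\dim V^\la\leqslant vy_Ay_B$. Together with \eqref{eqAver} and $m(\la)\leqslant3$ this proves \eqref{eqC}. For \eqref{eqCC} use $2y_Ay_B\leqslant y_A^2+y_B^2$.
\end{proof}

\section{Irreducible representations}\label{secIrr}

\begin{prop}\label{propStar}
If $(*)$ holds, then $Y$ is a sphere.
\end{prop}

We use induction on $\dim G$. By Propositions~\ref{propRed} and~\ref{propLow} we may assume that $V$ is irreducible and
\begin{equation}\label{eqBig}
v\geqslant\dim\g+8.
\end{equation}
If Construction~\ref{conGram} applies, then $Y$ is a sphere or a projective space, by induction and Proposition~\ref{propAlmostFree}. Being a rational homology sphere, it is a sphere. So we may also assume \eqref{eqNat}. We first deal with some particular representations, and then show that there are no others.

\begin{table}[h]\footnotesize
\begin{tabular}{|r|l|l|l|l|l|}\hline
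& $G$ & $U$ & $\la$ & $V^\la$ & $m(\la)$\\\hline
1&$\SU(2)$&odd $d\geqslant11$&$\theta$&$\R$&$\frac{d-3}2$\\
2&$\U(1)\,\SU(2)$&$6$&$\theta$; $u=1$&$\C$&4\\
3&$\U(1)\,\SO(5)$&$\Lambda^2$&$(1,2)$; $u=1$&$2\C$&4\\
4&$[\U(1)]\SU(3)$&$S^3$&$\theta$&$2\C$&5\\
5&$[\U(1)]\SU(4)$&$S^3$&$\theta$&$\C^2\oplus S^3\C^2$&9\\
6&$[\U(1)]\SU(7)$&$\Lambda^3$&$(1,1,0,0,0,-1,-1)$&$\C\oplus\C^2{\otimes}\C^3{\otimes}\C^2$&6\\
7&$\SO(5)$&$S_0^3$&$(1,2)$&$2\R\oplus\C$&9\\
8&$\SO(7)$&$\Lambda^3$&$(1,0,0)$&$\R^5\oplus\Lambda^3\R^5$&5\\
9&$\Gt$&$27$&$\theta$&$\R\oplus\R^3\oplus\R^5$&4\\
10&$[\U(1)]\Spin(14)$&$64$&$(1,1,1,1,0,0,0)$&$\R^6{\otimes}\C^4$&10\\
11&$\Spin(15)$&$128$&$(1,1,1,1,0,0,0)$&$\R^6{\otimes}\R^8$&6\\\hline
12&$\SU(2)^2$&$3{\otimes}5$&$\theta,0$&$\R^5$&4\\
13&$\SU(2)^2$&$4{\otimes}4$&$\theta,3\theta$&$\C$&5\\
14&$\SU(2)^2$&$2{\otimes}8$&$\theta,\theta$&$\C$&5\\
15&$\U(1)\,\SU(2)^2$&$2{\otimes}4$&$\theta,\theta$&$2\C$&4\\
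16&$\SU(2)^3$&$2{\otimes}2{\otimes}5$&$3\theta,\theta,\theta$&$2\C$&5\\
17&$\Sp(2)\SU(2)^3$&$4{\otimes}2{\otimes}2{\otimes}2$&$\theta,0,0,0$&$\R^4{\otimes}\R^4$&5\\
18&$[\U(1)]\,\Gt\SU(2)$&$7{\otimes}2$&$(1,1,-2),\theta$&$2\C^2$&4\\\hline
19&$[\U(1)]\SU(3)^3$&$3{\otimes}3{\otimes}3$&$\theta,\theta,\theta$&$7\C$&11\\
20&$\U(1)\,\Sp(2)^2$&$4{\otimes}4$&$(2,0),(1,1)$; $u=1$&$\C^2{\otimes}\C^2\oplus\C^2$&4\\
21&$\Sp(3)\SU(5)$&$6{\otimes}5$&$\theta,\theta$&$2\C\oplus\C^4{\otimes}\C^3$&4\\
22&$\Gt\SO(b)$, $b=5,6$&$7{\otimes}b$&$\theta,\theta$&$W$&4\\
23&$\Spin(7)\SO(b)$, $b=6,7$&$8{\otimes}b$&$\theta,\theta$&$W$&4\\
24&$G_1,G_2\in\{\Gt,\Spin(7)\}$&$d_i\in\{7,8\}$&$\theta,\theta$&$W$&6\\\hline
\end{tabular}
\smallskip
\caption{Minimal elements with $m(\la)\geqslant4$. A bracketed factor is optional, a number in column $U$ is a dimension, and $u=0$ unless stated. Vectors are written in the standard coordinates; for $\Gt$ these are the values of three short roots with sum zero. In the last rows $W=\C^2{\otimes}\C^2\oplus\R^{d_1-4}{\otimes}\R^{d_2-4}$.}\label{tabRays}
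\end{table}

\begin{lem}\label{lemTable}
Condition $(*)$ fails for the representations in Table~\ref{tabRays} and for $\SU(3)\times\SO(4)$ on $\C^3\otimes\R^4$.
\end{lem}

\begin{proof}
In each row, $V^\la$ and $m(\la)$ are found by listing the weights and roots which vanish on $\la$. The module $V^\la$ satisfies the hypotheses of Lemma~\ref{lemTest}. So $\la$ is minimal with $m(\la)\geqslant4$, contrary to Lemma~\ref{lemTypes}.

For $\C^3\otimes\R^4$ let $\la$ have weights $1,0,-1$ on $\C^3$ and $1,0,0,-1$ on $\R^4$. It is regular, Lemma~\ref{lemTest} applies, and $m(\la)=8-5=3$. An element sending $\la$ to $-\la$ interchanges the two complex lines of $V^\la$ with weights $(1,-1)$ and $(-1,1)$. So it cannot fix a generic vector, whose components in these lines have different lengths. This again contradicts Lemma~\ref{lemTypes}.
\end{proof}

\begin{lem}\label{lemTwo}
For $\Spin(7)\times\SO(5)$ on $\R^8\otimes\R^5$ and for $\Gt\times\SO(4)$ on $\R^7\otimes\R^4$, all products in $\widetilde H^*(Y;\Z_p)$ vanish for every prime $p$.
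\end{lem}

\begin{proof}
By (F3) and the covering argument of Proposition~\ref{propRed}, it suffices to find $K\subset G$ with $p\nmid\chi(G/K)$ and a $K$-invariant splitting $V=V_1\oplus V_2$ such that both $V_i/K$ have boundary.

In the first case take $K=\Spin(7)\times\mathrm O(4)$, with $\chi=1$ and $V=4\R^8\oplus\R^8$. In the second case, for odd $p$, take $K=\Gt\times T^2$, with $\chi=4$ and $V=2\R^7\oplus2\R^7$. These four summands have negative excess for the normal subgroup $\Spin(7)$ or $\Gt$, so Lemma~\ref{lemExcess} applies. For $p=2$ take $K=\SO(4)\times\SO(4)$, with $\chi=3$ and $V=(\R^3\otimes\R^4)\oplus(\R^4\otimes\R^4)$. By the singular value decomposition both quotients are Weyl chambers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propStar}]
We show that $V$ occurs in Lemma~\ref{lemTable} or Lemma~\ref{lemTwo}. By Lemma~\ref{lemSpan}, for each $i$ there is a minimal $\la$ with $\la_i\ne0$.

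\smallskip\noindent\emph{Case 1: $s=1$.}
If $G$ has rank one, then $d_1$ is odd, since the action is not almost free. This is row 1. If $z=1$ and $U_1$ is self-dual, then (B) and \eqref{eqBig} give $\dim\g_1+9\leqslant2d_1\leqslant\gamma_1^0+9$. No self-dual module of Table~\ref{tabSmall} with $e_1\geqslant0$ satisfies this. For $d_1\geqslant\dim\g_1$ it forces $\dim\g_1\leqslant10$ and leaves rows 2 and 3.

In the remaining cases $G_1$ has rank at least two, and $\ep=1$ exactly when $U_1$ is orthogonal. By (A),
\[
0\leqslant\ep I_1-2h_1<6|\Lambda_1|^2.
\]
Since $2(\Lambda_1,\rho)\geqslant h_1-1$, this implies $v<6\dim\g_1$. Up to rank $8$ the modules of such dimension are read off from \cite{MP}. In higher rank they are spin modules or (traceless) exterior or symmetric powers of the natural module. Up to automorphisms, the inequality holds for rows 4--11 and for the following modules only: adjoint modules, $S^2\C^n$, $S_0^2\R^n$, $\Lambda^3\C^6$, $\Lambda_0^3\C^6$, $\Lambda^4\C^8$, $\Lambda^4_0\C^8$, and the half-spin module of $\Spin(16)$. These last modules have boundary \cite[Table 1]{GKW}. Strictness in (A) is needed to exclude $S^4\C^3$, $\Lambda^3\R^8$ and the $27$-dimensional module of $\SU(3)$.

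\smallskip\noindent\emph{Case 2: $s\geqslant2$, and exactly $t\geqslant1$ factors are $\SU(2)$.}
We use (B). If $t=s$, then $3s+8\leqslant v\leqslant4s+9$, which gives rows 12--16.

Let $t=s-1$, and let $G_1$ be the other factor. Then
\begin{equation}\label{eqOne}
j_1d_1\leqslant\gamma_1^0+4t+9,\qquad j_1\geqslant\ep2^t.
\end{equation}
For natural $G_1$, the solutions of \eqref{eqOne} and \eqref{eqNat} are $\SU(3)\times\SO(4)$ on $\C^3\otimes\R^4$ and row 17. Let $G_1$ be non-natural. If $j_1\geqslant4$, then \eqref{eqThree} gives $t\leqslant2$ and $d_1\leqslant17$. Among these modules, \eqref{eqOne} and $e_1\geqslant0$ hold only for $\Gt$ with $d_1=7$, $j_1=4$. This gives row 18 and $\Gt\times\SO(4)$. If $j_1\leqslant3$, then $t=1$, and $U_1$ is symplectic for $j_1=2$ and orthogonal for $j_1=3$. Now \eqref{eqOne} forces $d_1<\dim\g_1$. No such module in Table~\ref{tabSmall} has both $e_1\geqslant0$ and $\dim\g_1+11\leqslant j_1d_1\leqslant\gamma_1+13$.

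Let $t\leqslant s-2$, and let $d_1\geqslant d_2$ be the largest dimensions among the factors of rank at least two. We always have $\gamma_i^0\leqslant d_i^2$, and $\gamma_i^0\leqslant d_i(d_i+2)/2$ if $U_i$ is self-dual. Also $\gamma_1^0\leqslant v/2$, by \eqref{eqThree} or \eqref{eqNat}. For $d_1\geqslant7$ these bounds give $v-\sum\gamma_i^0\geqslant12$, the worst case being $(d_1,d_2,d_3)=(7,4,2)$. For $d_1\leqslant6$ we insert the values of $\gamma_i$. The worst cases are $\SO(5)\times\Sp(2)\times\SU(2)$ for $\ep=1$ and $\SU(3)^2\times\SU(2)$ for $\ep=2$. They give $v-\sum\gamma_i^0\geqslant23/2$ and $v-\sum\gamma_i^0\geqslant14$. All this contradicts (B).

\smallskip
From now on all simple factors have rank at least two.

\smallskip\noindent\emph{Case 3: $s\geqslant3$.}
Let $d_1\geqslant\dots\geqslant d_s$, and take a minimal $\la$ with $\la_s\ne0$. As $\gamma_1\leqslant v/2$, inequality \eqref{eqCC} with $A=\{1\}$ gives
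\[
(v/2-\gamma_2-\dots-\gamma_s)(1-y_s^2)\leqslant6.
\]
If $\ep=1$, then $d_s\geqslant4$, $1-y_s^2\geqslant2/d_s$ and $\gamma_i\leqslant d_i(d_i+2)/2$. The left side is at least $8$, the worst case being $(5,4,4)$, since $(4,4,4)$ is symplectic. If $\ep=2$, then $1-y_s^2\geqslant2(d_s-1)/d_s^2$ and $\gamma_i\leqslant d_i^2$. The left side is at least $8$, except for $(3,3,3)$. This is row 19.

\smallskip\noindent\emph{Case 4: $s=2$ and both factors are natural.}
Let $d_1\geqslant d_2$. Since $j_1=\ep d_2$, condition \eqref{eqNat} forces $\ep=2$, and $G_1$ is orthogonal or symplectic. Take $\la=(1,0,\dots,0)\in\g_1$. Then $V^\la=\C^{d_1-2}\otimes\C^{d_2}$. We have $m(\la)=j_1-d_1+2\geqslant3$ in the orthogonal case, and $m(\la)=j_1-d_1+1\geqslant5$ in the symplectic case. Lemma~\ref{lemTest} applies unless the second factor has negative excess on $V^\la$. This happens only in row 20 and when the second factor is $\SU(d_1-1)$.

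In the latter case $z=0$, and we take $\la=\theta\in\g_2$ instead. Then $m(\la)=5$ and $V^\la=\C^{d_1}\otimes\C^{d_1-3}$. Lemma~\ref{lemTest} applies unless $G_1=\Sp(3)$, which is row 21, or $G_1=\Sp(2)$, which violates \eqref{eqBig}.

There remains $V=E\otimes_\R W$ with $G_1=\SO(E)$, $W=\C^n$, $\dim E=2n-1$ and $n\geqslant3$. Take a minimal $\la$ which is nonzero on $W$. Let $\delta_a$ be the multiplicity of the weight $a$ in the virtual real module $W-E$, so that $\delta_0+2\sum_{a>0}\delta_a=1$. The virtual module $S^2_\R W-E\otimes W+\Lambda^2E$ has dimension $1$. Its $\la$-fixed part has dimension $\sum_{a>0}\delta_a^2+\delta_0(\delta_0+1)/2\geqslant1$. Hence
\[
\rk_V\la-\rk_{\g_1}\la\geqslant\rk_{S^2_\R W}\la.
\]
Since $S^2_\R W=\mathfrak u(n)\oplus S^2\C^n$ and $\g_2\subset\mathfrak u(n)$, the number $m(\la)$ is at least the complex rank of $\la$ on $S^2\C^n$. This rank is at least $4$ unless $\la$ has complex rank one on $W$. In that case $u\ne0$ and $m(\la)\geqslant n\geqslant3$. Both possibilities contradict Lemma~\ref{lemTypes}.

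\smallskip\noindent\emph{Case 5: $s=2$ and $G_1$ is non-natural.}
Put $\kappa=\gamma_1/d_1\leqslant3$. Let $c$ be the least dimension of a nonzero adjoint orbit of $G_1$. We have $\gamma_2\leqslant v/2$, because $j_2\geqslant7$. Taking $\la_1\ne0$ in \eqref{eqCC} and using \eqref{eqAver}, we get
\begin{equation}\label{eqJ}
j_1\leqslant(2+12/c)\kappa<10.
\end{equation}
Indeed, $c\geqslant10$ except for $\SU(3)$, $\Sp(2)$, $\SU(4)$, where $c=4,6,6$ and $\kappa<2$, and for $\SU(5)$, where $c=8$ and $\kappa\leqslant8/3$. For the adjoint modules of $\SU(3)$ and $\Sp(2)$ we have $\kappa=4/3$, so $j_1\leqslant6$. If the second factor is also non-natural, then \eqref{eqJ} for both factors leaves only row 24.

Let the second factor be natural, with $\ep d_2=j_1\leqslant9$. Take $\la_2\ne0$, and eliminate $y_1$ from \eqref{eqC} by completing the square:
\begin{equation}\label{eqLast}
d_1\Bigl(j_1-\kappa-\frac{j_1^2y_2^2}{4\kappa}\Bigr)\leqslant\gamma_2(1-y_2^2)+6.
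\end{equation}
Here $\kappa$ may be replaced by any upper bound. The inequality is linear in $y_2^2$, whose range is given by \eqref{eqY}. With $\kappa=3$ it gives the following bounds.
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|c|}\hline
second factor&$\SO(5),\dots,\SO(9)$&$\SU(3),\SU(4)$&$\Sp(3),\Sp(4)$&$\Sp(2)$&$\Sp(2)$\\\hline
$\ep$&1&2&1&2&1\\
$d_1\leqslant$&12&7&12&5&36\\\hline
\end{tabular}
\end{center}
A non-natural module has dimension at least $6$, and at least $14$ if it is symplectic. This excludes the third and fourth columns. In the last column $U_1$ is symplectic with $d_1\leqslant36$, so $\kappa\leqslant9/4$, and \eqref{eqLast} gives $d_1<14$.

In the second column $U_1$ is the $7$-dimensional module of $\Gt$, or $S^2\C^3$. The former has $\kappa=7/3$. It violates \eqref{eqLast} for $\SU(3)$ and \eqref{eqJ} for $\SU(4)$. For $S^2\C^3$ and $z=0$, Lemma~\ref{lemTest} applies to $\theta\in\g_2$, with $m=15-2d_2\geqslant7$. For $z=1$ it applies to $(1,0,\dots,0)\in\mathfrak u(d_2)$, with $u\ne0$ and $m=7-d_2\geqslant3$. Both contradict Lemma~\ref{lemTypes}.

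In the first column $U_1$ is orthogonal. If it is the adjoint module of $\SU(3)$ or $\Sp(2)$, then $d_2\leqslant6$. Lemma~\ref{lemTest} applies to $(1,0,\dots,0)\in\g_2$, with $m=d_1-d_2+2\geqslant4$, which is impossible. Otherwise $G_1$ is $\Gt$ or $\Spin(7)$, and $d_2<d_1$ by \eqref{eqNat}. This gives rows 22 and 23 and $\Spin(7)\times\SO(5)$.
\end{proof}

\section{Orbit spaces of smooth actions}\label{secSmooth}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
We may assume $G\ne1$ and $\dim Y>0$. If $Y$ is closed, apply Propositions~\ref{propAlmostFree} and~\ref{propStar}. Otherwise $V/G$ has boundary and $Y$ is the cone over $\partial Y$, by (F1). Applying (F1) to slices shows that $\partial Y$ is the set of points with trivial local homology. So it is the boundary of the manifold $Y$. The cone point is an interior point, hence the closed manifold $\partial Y$ is a homotopy sphere. Therefore $\partial Y$ is a sphere and $Y$ is a disk.
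\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCrit}]
A Hopf slice gives a point whose local homology has total rank $k-1$. So the condition is necessary.

Conversely, write $N_x=\R^l\oplus L$, where $\R^l$ is the fixed subspace of $G_x$. We show by induction on $\dim L$ that $L/G_x$ is a Euclidean space or a half-space. The slices of the action on $S(L)$ are, up to trivial summands, slices of $X$ with smaller nontrivial part. Hence $S(L)/G_x$ is a manifold, possibly with boundary. By Theorem~\ref{thmMain} it is a disk or a sphere, unless the image of $G_x$ is $\U(1)$ or $\Sp(1)$ and acts almost freely. In that case it acts freely, because stabilizers are connected. So $L$ is a Hopf representation, $k\leqslant2$ by assumption, and $S(L)/G_x$ is a point or a sphere.
\end{proof}

\begin{ex}
Consider the following representations, where $a\geqslant0$ and $b\geqslant1$:
\begin{itemize}
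\item $\Spin(9)$ on $\R^9\oplus3\R^{16}$;
\item $\Spin(8)$ on a sum of six irreducible $8$-dimensional modules, not all isomorphic;
\item $\Spin(n)$ on $a\R^n\oplus b\R^8$ for $3\leqslant n\leqslant7$ and $a+b=n-2$, where $\R^8$ is restricted from the spin module of $\Spin(7)$;
\item $\Gt$ on $4\R^7$, and $\SU(3)$ on $3\C^3$.
\end{itemize}
Each group is transitive on the unit sphere of each irreducible summand. The stabilizer of a point of such a sphere either is trivial, or acts on the other summands by a member of the list plus a trivial module. By induction all stabilizers are connected, there is no boundary, and the only Hopf slice is $\Ho^2$. Theorems~\ref{thmCrit} and~\ref{thmMain} give
\[
S^{27}/\Gt\cong S^{13},\quad S^{39}/\Spin(7)\cong S^{18},\quad S^{47}/\Spin(8)\cong S^{19},\quad S^{56}/\Spin(9)\cong S^{20}.
\]
\end{ex}

We finish with the rational form of Theorem~\ref{thmCrit}, which allows disconnected stabilizers.

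\begin{prop}\label{propRational}
Let a compact connected group $G$ act smoothly on an orientable manifold $X$ with trivial principal stabilizer. Then $X/G$ is a rational homology manifold if and only if every minimal point satisfies the conclusion of Lemma~\ref{lemTypes}.
\end{prop}

\begin{proof}
Necessity was shown in the proof of Lemma~\ref{lemTypes}. Conversely, with $N_x=\R^l\oplus L$ as above, we prove by induction on $\dim L$ that the link $S(L)/G_x$ is a rational homology sphere. The group $G_x$ preserves the orientation of $L\oplus\g_x$, because $G$ is connected and $X$ is orientable. If $G_x$ is finite, the claim follows. If $x$ is minimal, it follows from the computation in Lemma~\ref{lemTypes}; in type (a) the orientation condition forces $G_x$ to act trivially on $\g_x$. In all other cases Lemma~\ref{lemProducts} applies to $L$. By induction the link is an orientable rational homology manifold, and Poincar\'e duality completes the proof.
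\end{proof}

\end{document}
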